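# The price of finite-sample validity for randomization tests under arbitrary interference

Claude

*Autonomous unpublished manuscript*

## Abstract

Under interference, a null hypothesis on an exposure contrast leaves some potential outcomes missing, and existing randomization tests give up either power or finite-sample validity. We determine how much power must be given up. We propose the triple-comparison randomization test, which has level $\alpha$ for every design, exposure mapping and fixed population. We derive its local power for i.i.d. outcomes at any fixed missing rate below one. This requires independent assignments to be asymptotically orthogonal, but does not require sparse interference. At level 5% and power 80%, the test asymptotically needs less than 1.4 times the sample size of an oracle who knows the missing outcomes. Oracle power cannot be guaranteed at any positive missing rate. For missing rates of at least one half, we construct experiments in which our guarantee is exactly the best possible, while every conditional randomization test needs at least $2^{15}$ times the oracle's sample size.

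## 1. Introduction

In many experiments, the treatment of one unit affects the outcomes of others. Such interference can make the dependence between units too complicated for large-sample approximations. The *Fisher randomization test* (FRT) is attractive here because its validity rests on the design alone. However, a hypothesis such as "no spillover effect" determines only some of the potential outcomes that the FRT needs.

*Conditional randomization tests* (CRTs) restrict attention to focal units and focal assignments on which the hypothesis is sharp (Aronow, 2012; Athey et al., 2018; Basse et al., 2019; Puelz et al., 2022; Liu et al., 2026). Puelz et al. (2022) and Yanagi and Sei (2022) study how their power depends on this restriction. Zhong (2024) avoids conditioning by comparing assignments in pairs, and bounds the type I error rate by $2\alpha$. Gao et al. (2026) prove an impossibility result for the different problem of testing an exposure mapping itself.

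Alternatively, the *imputation-based randomization test* (IRT) of Han et al. (2024) imputes the missing outcomes and averages the resulting *p*-values. In their simulations it is far more powerful than conditional and pairwise tests when the missing rate is high. Its $2\alpha$ error bound, however, is an average over an i.i.d. population. With an estimated imputation distribution, their sufficient condition is verified only for vanishing missing rates. Their findings raise a basic question: is the large loss of power an unavoidable cost of validity for every fixed population?

In this paper, we show that the unavoidable cost is positive but small. We construct a *triple-comparison randomization test* (TRT) that is valid in every experiment (Theorem 1). Its asymptotic cost in sample size is bounded by a constant that depends on neither the network nor the missing rate (Theorem 2 and Corollary 2). A bound on all valid tests shows that this guarantee is exact when at least half of the outcomes are missing (Theorem 3 and Corollary 1). Conditional and pairwise tests admit no such constant (Theorem 4).

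## 2. Preliminaries

### 2.1 Potential Outcomes and Valid Tests

There are $N$ units, and the assignment $Z^{\rm obs}$ is drawn from a known design $P$ on a finite set. Under assignment $z$, unit $i$ receives exposure $m_i(z)$ and has outcome $Y_i(m_i(z))$. The exposure mappings $m_i$ are known and arbitrary. For two exposures $a$ and $b$, we test
$$H_0:\ Y_i(a)=Y_i(b),\qquad 1\le i\le N .$$
Under $H_0$, call the common value $\theta_i$. Assignment $z$ reveals $\theta$ only on the set $S(z)=\{i:m_i(z)\in\{a,b\}\}$, whose indicator vector is $s(z)$.

A possibly randomized test is *valid* if it rejects with probability at most $\alpha\in(0,1)$ for every fixed table of potential outcomes satisfying $H_0$.

We write $\bar\theta_A$ for the mean of $\theta$ over $A$, taken to be zero if $A$ is empty. Products and ratios of vectors are coordinatewise. The $\mathcal N(0,v)$ density is $f_v$, the standard normal distribution function is $\Phi$, and $t_\alpha=\Phi^{-1}(1-\alpha)$.

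### 2.2 The Oracle Fisher Randomization Test

Given weights $w(z)\in\mathbb R^N$ supported on $S(z)$, consider the statistic
$$T(z,\theta)=\langle w(z),\theta-\bar\theta_{S(z)}\rangle .$$
The next three assumptions are used only to evaluate power.

**Assumption 1 (Bounded missing rate).** For a fixed $r\in(0,1)$ and $q=1-r$, every $z$ satisfies $\|w(z)\|\le1$ and $\max_i w_i(z)^2\le 1/(qN)$. Moreover, $\|w(Z^{\rm obs})\|\to1$ in probability.

**Assumption 2 (Asymptotic orthogonality).** For independent $Z,Z'\sim P$, we have $\varepsilon_N^2:=\mathbb E\langle w(Z),w(Z')\rangle^2\to0$.

For the normalized difference in means with two exposure groups of equal size, Assumption 1 says that the missing rate $1-|S(z)|/N$ is at most $r$. In general, $r$ is an effective missing rate that also reflects imbalance between the groups.

**Example 1.** Let $v_i(z)=1\{m_i(z)=b\}-s_i(z)\,P\{m_i(Z)=b\mid i\in S(Z)\}$, and suppose that $\|v(Z)\|^2\ge qN$ with probability tending to one. Then $w=v/\max\{\|v\|,\sqrt{qN}\}$ satisfies Assumption 1, and
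$$\varepsilon_N^2\le (qN)^{-2}\sum_{i,i'}{\rm Cov}\{v_i(Z),v_{i'}(Z)\}^2 .$$
Thus Assumption 2 holds whenever the average squared covariance vanishes, however slowly. All pairs of exposures may be dependent.

**Assumption 3 (Local alternatives).** We have $Y_i(a)=\theta_i-\tau_i/2$ and $Y_i(b)=\theta_i+\tau_i/2$. The $\theta_i$ are i.i.d., independent of $Z^{\rm obs}$, from a fixed unknown distribution with variance $\sigma^2\in(0,\infty)$. The constants $\tau_i$ satisfy $|\tau_i|\le H\sigma/\sqrt N$. Setting $d_i(z)=Y_i(m_i(z))-\theta_i$ on $S(z)$ and $d_i(z)=0$ elsewhere, we have $\langle w(Z^{\rm obs}),d(Z^{\rm obs})\rangle/\sigma\to h$ in probability.

The *oracle* is told $\theta_i$ for all $i\notin S(Z^{\rm obs})$ and runs the one-sided FRT based on $T$. Its power tends to $\Phi(h-t_\alpha)$; see the end of Section A.2. It therefore reaches power $\beta$ at
$$h_0=t_\alpha+\Phi^{-1}(\beta).$$
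For a given effect size, $h^2$ is proportional to $N$. If another test needs signal $h$ to reach power $\beta$, we call $h^2/h_0^2$ its *sample size ratio*.

### 2.3 Conditional and Pairwise Randomization Tests

A *CRT* uses $Z^{\rm obs}$, but not the outcomes, to draw focal units $\mathcal F$ and focal assignments $\mathcal A\ni Z^{\rm obs}$ such that $\mathcal F\subseteq S(z)$ for all $z\in\mathcal A$. It then applies a test that uses only the outcomes in $\mathcal F$ and has level $\alpha$ conditionally on $(\mathcal F,\mathcal A)$, for every $\theta$. We allow any conditioning mechanism and any statistic.

A *pairwise test* uses a statistic $T(z,z')$ that depends on the outcomes only through those in $S(z)\cap S(z')$. It rejects only if
$$P_{Z'}\{T(Z',Z^{\rm obs})\ge T(Z^{\rm obs},Z')\}\le\alpha .$$

## 3. Triple-comparison Randomization Test

### 3.1 Methodology

Each assignment can reconstruct the statistics of other assignments, with error, from the units they share. We allow rejection only if these reconstructions are not extreme too often. This alone does not give validity, because the errors may behave atypically on exactly the assignments that reject. We exclude that possibility by splitting each error into two pieces, one inspected by the original assignment and one by a third. The construction builds on Zhong's (2024) use of pairwise overlaps.

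**Pinning.** Let $L=1+\lfloor\frac12\log_2(1/\varepsilon_N)\rfloor$, or $L=1$ if $\varepsilon_N\notin(0,1]$. Draw $J$ uniformly from $\{0,\dots,L-1\}$, and draw $J$ units uniformly with replacement. Let $\Gamma$ be the set of assignments $z$ for which $s(z)$ agrees with $s(Z^{\rm obs})$ on these *pinned* units. Write $P_\Gamma=P(\cdot\mid\Gamma)$ and $p_i=P_\Gamma\{i\in S(Z)\}$. This device for weakening correlations is due to Montanari (2008) and Raghavendra and Tan (2012).

Let $\hat\sigma$ be the sample standard deviation of the outcomes of the pinned units in $S(Z^{\rm obs})$. Set $\hat\sigma=1$ if this is zero or undefined. Under $H_0$, all assignments in $\Gamma$ give the same $\hat\sigma$.

**Overlap statistics.** Fix $\eta\in(0,1)$ and let $I=\{i:p_i\ge\eta\}$. We use $j,l,k$ for assignments in $\Gamma$, and write $S_j,s_j,w_j$ for $S(j),s(j),w(j)$. Define
$$\tilde w_j=w_j,\qquad u_j=s_j/p,\qquad \xi_j=u_j-1\qquad\text{on } I,$$
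and set all three vectors to zero outside $I$. Put
$$
\begin{aligned}
T_j&=\langle\tilde w_j,\ \theta-\bar\theta_{S_j}\rangle/\hat\sigma, &
X_{jl}&=\langle\tilde w_ju_l,\ \theta-\bar\theta_{S_j\cap S_l}\rangle/\hat\sigma,\\
C_{jlk}&=\langle\tilde w_j\xi_lu_k,\ \theta-\bar\theta_{S_j\cap S_k}\rangle/\hat\sigma, &
B_{jlk}&=T_j+C_{jlk}-X_{jl}.
\end{aligned}\tag{1}
$$
Here $X_{jl}$ is an inverse-probability-weighted reconstruction of $T_j$, with error $C_{jlk}-B_{jlk}$. Assignment $l$ reveals $X_{jl}$, assignment $k$ reveals $C_{jlk}$, and assignment $j$ reveals all four quantities. We also need three variances that do not involve the outcomes:
$$\kappa_j=\sum_{i\in I}w_{ji}^2\Big(\frac1{p_i}-1\Big),\qquad
\lambda_j=\sum_{i\in I}w_{ji}^2\Big(\frac1{p_i}-1\Big)^2,\qquad
v_j=\Big(\frac1q-\|\tilde w_j\|^2-\kappa_j\Big)_+ .$$

**Checks.** Fix $\delta>0$ and a nonnegative trigonometric polynomial $\psi(x)=\sum_{\omega\in\Omega}c_\omega e^{\mathrm i\omega x}$, where $\Omega\subset\mathbb R$ is finite. Its Gaussian smoothings
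$$\psi^{[v]}(x)=\sum_{\omega\in\Omega} c_\omega e^{\mathrm i\omega x-\omega^2v/2},\qquad v\ge0,$$
are also nonnegative. Define kernels on $\Gamma\times\Gamma$ by
$$D_k^\omega(j,l)=e^{\mathrm i\omega C_{jlk}+\omega^2\lambda_j/2}-e^{-\omega^2\kappa_j/2},\qquad
F_j^\omega(l,k)=e^{\mathrm i\omega B_{jlk}+\omega^2\lambda_j/2}-1 .$$
Let $\|\cdot\|_{\rm op}$ be the operator norm on $L^2(P_\Gamma)$. An assignment $z\in\Gamma$ *passes* if
$$\mathbb E_{j\sim P_\Gamma}\,\psi^{[v_j]}(X_{jz})\le\alpha-2\delta\sum_\omega|c_\omega|,\qquad
\max_\omega\|D_z^\omega\|_{\rm op}\le\delta,\qquad
\max_\omega\|F_z^\omega\|_{\rm op}\le\delta. \tag{2}$$
All three conditions involve $\theta$ only on $S(z)$.

> **Algorithm 1: Triple-comparison Randomization Test (TRT)**
>
> **Input:** the design, exposure mappings, weights, observed data, $\alpha$, $q$, and tuning $(\psi,\delta,\eta)$.
>
> 1. (Pinning) Draw the pinned units and compute $\Gamma$, $p$ and $\hat\sigma$.
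> 2. (Checking) Evaluate (2) at $z=Z^{\rm obs}$, with the observed outcomes in place of $\theta$.
>
> **Output:** if $z$ passes, reject $H_0$ with probability $\min\{1,\psi^{[v_z+\kappa_z]}(T_z)\}$. Otherwise, do not reject.

### 3.2 Theoretical Results

First, validity requires none of Assumptions 1–3.

**Theorem 1.** *TRT is valid at level $\alpha$ for every $N$, design, exposure mapping, choice of weights and tuning.*

To describe its power, define for $r\in(0,1]$ and a probability measure $\mu$ on $\mathbb R$
$$\beta_{r,\mu}(h)=\int\min\Big\{1,\ \alpha\,\frac{(\mu*f_r)(t)}{f_1(t)}\Big\}f_1(t-h)\,dt,\qquad
\beta_r^*(h)=\sup_\mu\beta_{r,\mu}(h). \tag{3}$$
In the Gaussian limit, the oracle may use any rejection rule $\varphi(t)$ for which $\varphi f_1/\alpha$ lies below a probability density. In (3), that density must be a mixture of normals *whose variance is the missing rate*.

**Theorem 2.** *Fix $\alpha$, $r$, $H$, a probability measure $\mu$, and $\gamma>0$. There is a tuning $(\psi,\delta,\eta)$, depending only on these, such that for every sequence of experiments satisfying Assumptions 1–3,*
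$$\liminf_{N\to\infty}\ \mathbb P(\text{TRT rejects})\ \ge\ \beta_{r,\mu}(h)-\gamma .$$

The design need not be enumerated. Draw $M-1$ further assignments, insert $Z^{\rm obs}$ at a uniformly random position, and run TRT with the uniform distribution on this list as the design. Given the list, the position of $Z^{\rm obs}$ is uniform, so Theorem 1 applies for every $M$. The expected value of $\varepsilon^2$ for the list is at most $\varepsilon_N^2+1/M$. If $M\to\infty$, Assumptions 1–3 thus hold in probability over lists, and Theorem 2 carries over by passing to almost surely convergent subsequences. For fixed tuning, the cost is $O(M^2N+M^3)$ operations.

Next, we show that the restriction in (3) can be forced on every valid test. Define
$$r_*=r\quad\text{if } r\ge\tfrac12,\qquad r_*=\frac{r}{2(1-r)}\quad\text{if } r<\tfrac12 .$$

**Theorem 3.** *Let $r\in(0,1)$ be rational, $q=1-r$, and $M\ge2$. For infinitely many $N$, there is an experiment with $M$ equally likely assignments and the following properties. Every assignment gives each of the exposures $a$ and $b$ to exactly $qN/2$ units. The normalized difference-in-means weights satisfy $\varepsilon_N^2=1/M$. Against $\theta_i\sim\mathcal N(0,1)$ and $\tau_i=2h/\sqrt{qN}$:*

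*(i) For every valid test, there is a probability measure $\mu$ such that its power is at most $\beta_{r_*,\mu}(h)$ for all $h$.*

*(ii) Along any sequence of these experiments with $q\log M\to0$, valid tests have power at most $\alpha+o(1)$ for each fixed $h$.*

Part (i) is a finite-sample bound, and it applies even to tests that know the outcome distribution under the alternative. Part (ii) shows that Theorem 2 fails if the missing rate may approach one without restriction.

Let $V_r(h)$ be the best asymptotic power that can be guaranteed. That is, take the supremum over valid tests of the lower limit of the power, and then the infimum over sequences satisfying Assumptions 1–3 with the given $r$ and $h$.

**Corollary 1.** *For all $r\in(0,1)$ and $h>0$,*
$$\beta_r^*(h)\ \le\ V_r(h)\ \le\ \beta^*_{r_*}(h)\ <\ \Phi(h-t_\alpha).$$
*In particular, $V_r(h)=\beta_r^*(h)$ for all $r\ge1/2$.*

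Although the price is positive, it remains bounded as $r$ increases to one.

**Corollary 2.** *For $y>0$, let $x_y=y/2+\log(1/\alpha)/y$. For every $r\in(0,1)$, the choice $\mu=\mathcal N(y,1-r)$ gives*
$$\beta_{r,\mu}(h)=\Phi(h-x_y)+\alpha e^{yh}\,\Phi(x_y-h-y). \tag{4}$$
*Consequently, at every fixed missing rate, a suitably tuned TRT has asymptotic sample size ratio below $1.4$ for $\alpha=0.05$ and $\beta=0.8$. For fixed $\beta$, the ratio is at most $1+o(1)$ as $\alpha\to0$.*

The constant has little slack: the proof shows that a ratio of $1.379$ does not suffice when $r$ is close to one. The limiting rule behind (4) rejects with probability $\min\{1,\alpha e^{yT-y^2/2}\}$. This is the randomized Markov rule of Ramdas and Manole (2026) applied to the Gaussian likelihood ratio. The checks (2) make an approximation of this rule valid for every fixed population.

## 4. Comparison with Existing Tests

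The experiments of Theorem 3 also separate TRT from the tests of Section 2.3.

**Theorem 4.** *Consider the experiment of Theorem 3 with $r\ge1/2$, and let $h>0$ and $\beta\in(\alpha,1)$.*

*(i) If a CRT has power at least $\beta$, then $h^2/h_0^2\ge q^{\,1-\lceil\beta/\alpha\rceil}$.*

*(ii) If a pairwise test has power at least $\beta$, and $\beta(1-\alpha)>1/2$, then $h^2\ge 2q^{-1}\{\Phi^{-1}(\beta(1-\alpha))\}^2$.*

Table 1 collects the resulting bounds.

| Test | $r=0.5$ | $r=0.9$ | $r=0.99$ |
|---|---|---|---|
| Any CRT | $\ge 2^{15}$ | $\ge10^{15}$ | $\ge10^{30}$ |
| Any pairwise test | bound uninformative | $\ge1.6$ | $\ge16$ |
| TRT | $<1.4$ | $<1.4$ | $<1.4$ |

*Table 1: Sample size ratios at $\alpha=0.05$ and $\beta=0.8$ in the experiments of Theorem 3, as $M\to\infty$.*

## 5. Discussion

Validity for every fixed population has a bounded asymptotic price under arbitrary interference. When at least half of the outcomes are missing, the worst-case power is exactly $\beta_r^*$. The much larger losses in Table 1 come from conditioning and from pairwise comparison.

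The results have three limitations. First, TRT is valid in finite samples, but its power guarantee is asymptotic and assumes i.i.d. baseline outcomes. Convergence can be very slow, and Theorem 3(ii) shows that this is unavoidable in the worst case when $r$ is near one. We make no claim about performance at moderate sample sizes. Second, the experiments of Theorem 3 are built to be hard, and particular designs may allow more power. Third, for $r<1/2$ we have bounded $V_r$ from both sides without determining it.

# Supplementary Material

## A. Proofs

### A.1 Proof of Theorem 1

Fix $\theta$, and condition on the pinned units and on $\Gamma$. Then $Z^{\rm obs}\sim P_\Gamma$, and $\hat\sigma$ and the arrays (1) are fixed. Let $R\subseteq\Gamma$ be the set of assignments that pass, and let $\rho=P_\Gamma(R)$. We may assume $\rho>0$.

Since $T_j+C_{jlk}=X_{jl}+B_{jlk}$, expanding the right side shows that
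$$e^{\mathrm i\omega X_{jl}}-e^{\mathrm i\omega T_j-\omega^2\kappa_j/2}
=e^{\mathrm i\omega T_j}D_k^\omega(j,l)-e^{\mathrm i\omega X_{jl}}F_j^\omega(l,k). \tag{A1}$$
Multiply (A1) by $e^{-\omega^2v_j/2}1_R(j)1_R(l)1_R(k)$, and average over independent $j,l,k\sim P_\Gamma$.

For fixed $k\in R$, the first term on the right is the bilinear form of $D^\omega_k$ applied to a function of $j$ and a function of $l$. Both functions have modulus at most $1_R$, and hence norm at most $\sqrt\rho$. By (2), the form has modulus at most $\delta\rho$. Averaging over $k$ gives at most $\delta\rho^2$.

For fixed $j\in R$, the second term is the bilinear form of $F_j^\omega$ applied to $1_R(l)e^{\mathrm i\omega X_{jl}-\omega^2v_j/2}$ and $1_R(k)$. It therefore also contributes at most $\delta\rho^2$.

Summing with coefficients $c_\omega$, we obtain
$$\Big|\,\rho\,\mathbb E\big[1_R(j)1_R(l)\psi^{[v_j]}(X_{jl})\big]-\rho^2\,\mathbb E\big[1_R(j)\psi^{[v_j+\kappa_j]}(T_j)\big]\Big|\le2\delta\rho^2\sum_\omega|c_\omega| .$$
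Because $\psi^{[v_j]}\ge0$, dropping $1_R(j)$ can only increase the first expectation. The first check in (2), applied to each $l\in R$, then bounds that expectation by $\rho(\alpha-2\delta\sum_\omega|c_\omega|)$. Dividing by $\rho^2$ gives
$$\mathbb E\big[1_R(j)\psi^{[v_j+\kappa_j]}(T_j)\big]\le\alpha .$$
The left side is at least the conditional rejection probability. ∎

### A.2 Proof of Theorem 2

Let $\mathcal G$ be generated by the pinned units and $\Gamma$. Put $Z_0=Z^{\rm obs}$, and draw $Z_1,\dots,Z_4$ so that $Z_0,\dots,Z_4$ are i.i.d. from $P_\Gamma$ given $\mathcal G$. Each has marginal law $P$, and all of these objects are independent of $\theta$. Subscripts $0,\dots,4$ refer to these draws. The tuning is held fixed until Step 5.

**Lemma A1.** *Let $v$ be a vector determined by $\mathcal G$ and the draws other than $Z_j$.*

*(a) If $\|v\|$ is bounded, then $\langle w_j,v\rangle=o_p(1)$ and $\langle\tilde w_j,v\rangle=o_p(1)$.*

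*(b) If $N\|v\|_\infty$ is bounded, then $\langle s_j-p,v\rangle=o_p(1)$.*

*Proof.* (a) Let $\varepsilon_\Gamma^2=\mathbb E[\langle w_1,w_2\rangle^2\mid\mathcal G]$. This is the squared Frobenius norm of $\mathbb E[w_jw_j^\top\mid\mathcal G]$. Hence $\mathbb E[\langle w_j,v\rangle^2\mid\mathcal G,v]\le\varepsilon_\Gamma\|v\|^2$.

Given the pinned units, there are at most $2^{L-1}\le\varepsilon_N^{-1/2}$ possible sets $\Gamma$. Each satisfies
$$P(\Gamma)\varepsilon_\Gamma^2\le\min\{P(\Gamma),\ \varepsilon_N^2/P(\Gamma)\}\le\varepsilon_N .$$
Thus $\mathbb E\varepsilon_\Gamma^2\le\varepsilon_N^{1/2}\to0$. For $\tilde w_j$, replace $v$ by $v1_I$.

(b) This is the standard pinning argument. Let ${\rm Var}_n$ and ${\rm Cov}_n$ condition on $n$ random units and on their entries of $s(Z)$. Put $A_n=N^{-1}\sum_i\mathbb E\,{\rm Var}_n(s_i)\in[0,1/4]$. Conditioning further on the binary variable $s_{i'}$ reduces the expected variance of $s_i$ by
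$${\rm Cov}_n(s_i,s_{i'})^2/{\rm Var}_n(s_{i'})\ \ge\ 4\,{\rm Cov}_n(s_i,s_{i'})^2,$$
with the convention $0/0=0$. Averaging over $i,i'$ and telescoping $A_n-A_{n+1}$ over $n<L$ gives
$$\mathbb E\,N^{-2}\sum_{i,i'}{\rm Cov}(s_i,s_{i'}\mid\mathcal G)^2\le\frac1{16L}\to0 .$$
Given $\mathcal G$ and $v$, the variable $\langle s_j-p,v\rangle$ has mean zero and variance at most $\|v\|_\infty^2\sum_{i,i'}|{\rm Cov}(s_i,s_{i'}\mid\mathcal G)|$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Step 1: design quantities.** Assumption 1 gives $|S_j|\ge qN\|w_j\|^2$. By Lemma A1(b), $N^{-1}\sum_ip_i\ge q-o_p(1)$. Applying that part twice more, for distinct indices $j,l$,
$$N^{-1}|S_j\cap S_l|=N^{-1}\sum_ip_i^2+o_p(1)\ge q^2-o_p(1). \tag{A2}$$
Since $w_{ji}^2\le s_{ji}/(qN)$, Lemma A1(b) also gives
$$\|w_j-\tilde w_j\|^2\le\frac1{qN}\sum_{i\notin I}s_{ji}\le\frac\eta q+o_p(1). \tag{A3}$$
Likewise, $\|\tilde w_j\|^2+\kappa_j\le(qN)^{-1}\sum_{i\in I}s_{ji}/p_i\le1/q+o_p(1)$. By the definition of $v_j$,
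$$\|\tilde w_j\|^2+\kappa_j+v_j=1/q+o_p(1). \tag{A4}$$

Next, $\varepsilon_N^2\ge(\mathbb E\|w_0\|^2)^2/N$, so $L\to\infty$ and $L=O(\log N)$. The pinned units are therefore distinct with probability tending to one. They are independent of $Z_0$, so the number of them in $S_0$ tends to infinity in probability. Hence $\hat\sigma\to\sigma$ in probability.

**Step 2: linearization.** Let $\vartheta=(\theta-\mathbb E\theta_1)/\sigma$ and $d_0=d(Z_0)$. Under the alternative, the algorithm uses $\theta+d_0$ in place of $\theta$. We claim that, for distinct nonzero indices,
$$
\begin{aligned}
X_{j0}&=\langle\tilde w_ju_0,\vartheta\rangle+o_p(1), &
C_{jl0}&=\langle\tilde w_j\xi_lu_0,\vartheta\rangle+o_p(1),\\
B_{0lk}&=\langle\tilde w_0\xi_l\xi_k,\vartheta\rangle+o_p(1), &
T_0&=\langle\tilde w_0,\vartheta+d_0/\sigma\rangle+o_p(1).
\end{aligned}\tag{A5}
$$
The coefficient vector for $B$ comes from the identity $1+\xi_lu_k-u_l=\xi_l\xi_k$ on $I$. There are three sources of error.

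- *Centering.* By (A2), each sample mean in (1) equals $\mathbb E\theta_1+O_p(N^{-1/2})$. It is multiplied by the sum of the coefficients of its statistic. If $j$ is the first index of that statistic, this sum is $\sqrt N\langle\tilde w_j,v\rangle$, where $\|v\|$ is bounded and $v$ does not involve $Z_j$. By Lemma A1(a), the sum is $o_p(\sqrt N)$.
- *The shift $d_0$.* Its contributions to $X_{j0}$ and $C_{jl0}$ are $o_p(1)$ by Lemma A1(a) for $Z_j$. Its contribution to $B_{0lk}$ is $o_p(1)$ by Lemma A1(b) for $Z_l$, with $v=\tilde w_0\xi_kd_0/p$ on $I$.
- *Scaling.* All the linear forms are $O_p(1)$, and $\hat\sigma\to\sigma$ in probability.

This proves (A5).

**Step 3: the checks pass.** Consider the three families of vectors
$$\{\tilde w_ju_0\}_{j\in\{1,2\}},\qquad
\{\tilde w_j\xi_lu_0\}_{j\in\{1,2\},\,l\in\{3,4\}},\qquad
\{\tilde w_0\xi_l\xi_k\}_{l\in\{1,2\},\,k\in\{3,4\}} .$$
Two distinct members of a family have inner product $o_p(1)$. If their factors $\tilde w$ have different indices, this follows from Lemma A1(a). Otherwise some factor $\xi$ occurs exactly once, and it follows from Lemma A1(b).

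On $I$, the vectors $u^2$ and $\xi^2$ are coordinatewise affine in $s$, with conditional means $1/p$ and $1/p-1$. Applying Lemma A1(b) to one draw at a time shows that the squared norms in the three families are, up to $o_p(1)$,
$$\|\tilde w_j\|^2+\kappa_j,\qquad\kappa_j+\lambda_j,\qquad\lambda_0. \tag{A6}$$
All coordinates of these vectors are $O(N^{-1/2})$. For each fixed $c$, the Lindeberg theorem gives
$$\sup_{\|v\|_\infty\le c/\sqrt N}\big|\mathbb Ee^{\mathrm i\langle v,\vartheta\rangle}-e^{-\|v\|^2/2}\big|\to0 .$$
So, given $\mathcal G$ and the draws, the joint characteristic function of the statistics in each family differs pointwise by $o_p(1)$ from that of independent centered normals with variances (A6).

Put $\alpha_1=\psi^{[1/q]}(0)$ and $W_j=\psi^{[v_j]}(X_{j0})-\alpha_1$. Under these normal laws, $D_0^\omega(j,l)$ and $F_0^\omega(l,k)$ have mean zero, and $W_j$ has mean $o_p(1)$ by (A4). All three are trigonometric polynomials in the statistics, with fixed frequencies and bounded coefficients. Bounded convergence now gives
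$$\mathbb E\big\{\mathbb E_{j\sim P_\Gamma}\psi^{[v_j]}(X_{j0})-\alpha_1\big\}^2=\mathbb E[W_1W_2]\to0 .$$
Using $\|D\|_{\rm op}^4\le{\rm tr}\{(DD^*)^2\}$, it also gives
$$\mathbb E\|D_0^\omega\|_{\rm op}^4\le\mathbb E\big[D_0^\omega(1,3)\,\overline{D_0^\omega(2,3)}\,D_0^\omega(2,4)\,\overline{D_0^\omega(1,4)}\big]\to0,$$
and the same holds for $F_0^\omega$. Thus $Z_0$ passes with probability tending to one, provided that
$$\alpha_1<\alpha-2\delta\sum_\omega|c_\omega|. \tag{A7}$$

**Step 4: the rejection probability.** The variable $\langle w_0,\vartheta+d_0/\sigma\rangle$ converges in law to $\mathcal N(h,1)$. Replacing $w_0$ by $\tilde w_0$ changes it by a variable of conditional $L^2$ norm at most $(1+H)\|w_0-\tilde w_0\|$. By (A4) and Assumption 1,
$$v_0+\kappa_0=r/q+\|w_0-\tilde w_0\|^2+o_p(1).$$
The function $\psi^{[v]}(t)$ is Lipschitz in $(v,t)$. So (A3), (A5) and (A7) imply
$$\liminf_{N\to\infty}\mathbb P(\text{TRT rejects})\ge\int\min\{1,\psi^{[r/q]}(t)\}f_1(t-h)\,dt-C\sqrt\eta, \tag{A8}$$
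where $C$ depends only on $\psi$, $q$ and $H$.

**Step 5: tuning.** The identity $f_1(t)f_{r/q}(x-t)=f_{1/q}(x)f_r(t-qx)$ gives
$$\psi^{[r/q]}(t)f_1(t)=\int\psi(x)f_{1/q}(x)f_r(t-qx)\,dx. \tag{A9}$$
The right side defines a contraction from $\psi\in L^1(f_{1/q})$ to $L^1(dt)$.

By truncating and smoothing $\mu$, choose a probability measure $\mu'$ with a continuous, compactly supported density such that $\mu'*f_r$ is close to $\mu*f_r$ in $L^1$. Define $\psi_0$ so that $\psi_0f_{1/q}/\alpha$ is the density of $Y/q$, where $Y\sim\mu'$. For $\psi_0$, the right side of (A9) is $\alpha\mu'*f_r$.

Extend $\psi_0$ periodically with a long period, take a Fejér mean, and multiply by a constant slightly below one. This gives a nonnegative trigonometric polynomial $\psi$, arbitrarily close to $\psi_0$ in $L^1(f_{1/q})$, with $\alpha_1=\int\psi f_{1/q}<\alpha$. Hence $\psi^{[r/q]}$ can be made arbitrarily close to $\alpha(\mu*f_r)/f_1$ in $L^1(f_1)$.

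For functions $\varphi_1,\varphi_2$ with values in $[0,1]$, the Cauchy–Schwarz inequality gives
$$\int|\varphi_1-\varphi_2|(t)\,f_1(t-h)\,dt\le e^{h^2/2}\,\|\varphi_1-\varphi_2\|_{L^1(f_1)}^{1/2}. \tag{A10}$$
Since $|h|\le H$, we can choose $\psi$ so that the integral in (A8) is at least $\beta_{r,\mu}(h)-\gamma/2$. Then choose $\delta$ to satisfy (A7), and $\eta$ so that $C\sqrt\eta\le\gamma/2$. ∎

*The oracle.* Apply Steps 2 and 3 without pinning or truncation to $T(Z,\theta+d_0)/\sigma$ at two fresh independent draws $Z\sim P$. The pair converges in law to independent standard normals. As in Hoeffding (1952), a second-moment calculation then shows that the randomization distribution function converges to $\Phi$ in probability. The observed statistic, divided by $\sigma$, tends to $\mathcal N(h,1)$. So the oracle's power tends to $\Phi(h-t_\alpha)$.

### A.3 Proof of Theorem 3

We construct a mixture of null populations under which each assignment's own statistic is inflated, while every other assignment sees no trace of this inflation. The link between missing-data tests and compatible marginal distributions is developed by Berrett and Samworth (2023).

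**The experiment.** Each unit has a type $x=(x_1,\dots,x_M)$. Assignment $j$ gives it exposure $b$ if $x_j=1$, exposure $a$ if $x_j=-1$, and a third exposure if $x_j=0$. All outcomes under the third exposure are zero.

There are two blocks of units. In the first, the types in $\{-1,1\}^M$ are equally frequent. In the second, the types in $\{-1,0,1\}^M$ have product frequencies with marginals $(p/2,\,1-p,\,p/2)$.

- If $r\ge1/2$, take $p=q$ and put all units in the second block. Set $c=1$.
- If $r<1/2$, take $p=1/2$ and put $2rN$ units in the second block. Set $c=r/q$.

These frequencies are attainable for infinitely many $N$. In both cases, $r_*=c(1-p)$. The weights $w_j=x_j/\sqrt{qN}$ are orthonormal, and $d(j)=hw_j$. Write $w_j=\sqrt{1-c}\,e_j'+\sqrt c\,e_j$, where $e_j'$ and $e_j$ are unit vectors on the first and second block. Terms involving $e_j'$ are omitted when $c=1$.

(This is a no-spillover problem on a network. Add $M$ hubs with zero outcomes, link hub $j$ to the units with $x_j=1$, and let assignment $j$ treat hub $j$ and the units with $x_j=0$.)

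Let $Q_l$ be multiplication by $|x_l|$, so that assignment $l$ reveals $Q_l\theta$. Let $\mathcal V_j$ be the space of vectors on the second block of the form $x_j\,f((|x_l|)_{l\ne j})$, and let $\mathcal E_j=\mathcal V_j\oplus{\rm span}(e_j')$. By sign symmetry, the spaces $\mathcal E_j$ are mutually orthogonal. Each is invariant under every $Q_l$, and $Q_j$ is the identity on $\mathcal E_j$.

**Step 1: a Gaussian vector with prescribed views.** Identify $\mathcal V_j$ isometrically with the tensor product, over $l\ne j$, of the spaces $L^2({\rm Bernoulli}(p))$, so that $e_j$ is the constant function $1$. On one factor, let $K_0$ fix constants and multiply mean-zero functions by $-p/(1-p)$. Let $K$ be the tensor product of these operators. This is the disjointness operator used by Friedgut (2008).

The operator $K_0$ sends the coordinate function $s$ to $p-p(s-p)/(1-p)$, which vanishes at $s=1$. Hence $Q_lKQ_l=0$ for every $l\ne j$. On $\mathcal V_j$, define
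$$\Sigma_j={\rm Id}-\frac1p\,e_je_j^\top+\frac{1-p}{p}\,K .$$
Its eigenvalue on $e_j$ is zero. On products of $n\ge1$ mean-zero factors, its eigenvalue is $1-\{-p/(1-p)\}^{n-1}$, which is nonnegative because $p\le1/2$. Thus $\Sigma_j$ is a covariance operator. For each $l\ne j$, the vector $e_{jl}=p^{-1/2}Q_le_j$ has unit length, and
$$Q_l\Sigma_jQ_l=Q_l-e_{jl}e_{jl}^\top\quad\text{on }\mathcal V_j. \tag{A11}$$

Let $\zeta_j$ be standard normal on $\mathcal E_j$, and let $Y_{jl}=(\langle\zeta_j,e_j'\rangle,\langle\zeta_j,e_{jl}\rangle)$. This vector is standard normal and is a function of $Q_l\zeta_j$. For $y=(y_1,y_2)$, put
$$G_j(y)=y_1e_j'+p^{-1/2}y_2e_j+\mathcal N(0,\Sigma_j).$$
By (A11), *for every $l\ne j$ at once*, $Q_lG_j(y)$ has the conditional law of $Q_l\zeta_j$ given $Y_{jl}=y$.

Also, given $Q_l\zeta_j$, the variable $\langle\zeta_j,w_j\rangle$ is normal with variance $c(1-p)=r_*$ and mean $\ell(Y_{jl})$, where $\ell(y)=\sqrt{1-c}\,y_1+\sqrt{cp}\,y_2$.

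**Step 2: the null mixture.** Let $g\ge0$ satisfy $\int gf_1<\infty$, and put $\bar g(y)=(g*f_{r_*})(\ell(y))$. With $Y$ an independent standard normal vector, define a measure on $\mathcal E_j$ by
$$\nu_j(A)=\mathbb E\big[g(\langle\zeta_j,w_j\rangle)\,1\{\zeta_j\in A\}\big]+\mathbb E\big[(1-\bar g(Y))_+\,1\{G_j(Y)\in A\}\big].$$
Its total mass is $\Lambda=\mathbb E\max\{1,\bar g(Y)\}$. By Step 1, for $l\ne j$, its image under $Q_l$ has density
$$\bar g(Y_{jl})+(1-\bar g(Y_{jl}))_+\ \ge\ 1$$
with respect to the law of $Q_l\zeta_j$.

Let $\nu$ be the product of $\nu_1,\dots,\nu_M$ and the standard normal law on the orthogonal complement of $\bigoplus_j\mathcal E_j$. Let $\zeta$ be standard normal on $\mathbb R^N$. Use the last display for each $j\ne l$, and keep only the first term of $\nu_l$. This shows that the image of $\nu$ under $Q_l$ dominates $g(\langle\cdot,w_l\rangle)$ times the law of $Q_l\zeta$.

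Let $\varphi(l,Q_l\theta)$ be the rejection probability of a valid test, and define
$$\bar\varphi(t)=\frac1M\sum_l\mathbb E\big[\varphi(l,Q_l\zeta)\mid\langle\zeta,w_l\rangle=t\big].$$
Under assignment $l$, the alternative has likelihood ratio $e^{h\langle\zeta,w_l\rangle-h^2/2}$ relative to $h=0$. So the power of the test is $\int\bar\varphi(t)f_1(t-h)\,dt$.

Validity gives $M^{-1}\sum_l\varphi(l,Q_l\theta)\le\alpha$ for every $\theta$. Integrating against $\nu$ yields
$$\int\bar\varphi\,g\,f_1\ \le\ \alpha\Lambda^M. \tag{A12}$$

**Step 3: proof of (i).** If $g*f_{r_*}\le1$, then $\Lambda=1$. After rescaling, (A12) shows that every nonnegative, continuous, compactly supported $g$ satisfies
$$\int\bar\varphi\,g\,f_1\le\alpha\sup_x\,(g*f_{r_*})(x). \tag{A13}$$
We use the following case of Sion's (1958) theorem. If a function on a product of two convex sets is continuous and affine in each argument, and the first set is compact, then the maximum over the first set and the infimum over the second can be exchanged.

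Apply this to $\alpha\int(g*f_{r_*})\,d\mu-\int\bar\varphi gf_1$. Here $\mu$ ranges over the sub-probability measures, which are compact in the vague topology, and the functions $g$ carry the supremum norm. Continuity in $\mu$ holds because $g*f_{r_*}$ is continuous and vanishes at infinity. By (A13), a single $\mu$ makes this function nonnegative for all $g$. Hence
$$\bar\varphi f_1\le\alpha\,\mu*f_{r_*}\quad\text{almost everywhere}.$$
Adding mass makes $\mu$ a probability measure. Since $\bar\varphi\le1$, part (i) follows.

**Step 4: proof of (ii).** Here $q\to0$, so eventually $c=1$, $p=q$ and $r_*=r$. The case $h=0$ is immediate. Otherwise, fix $u>0$ and take $g(t)=e^{-u+ht-h^2/2}$. By (A12), the power is at most $\alpha e^u\Lambda^M$.

Now $\bar g(y)=\exp(-u+h\sqrt q\,y_2-qh^2/2)$. Let $n=u/(qh^2)$, which eventually exceeds one. Then
$$\Lambda-1=\mathbb E(\bar g(Y)-1)_+\le\mathbb E\,\bar g(Y)^n\le e^{-nu+n^2qh^2/2}=e^{-u^2/(2qh^2)} .$$
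This is $o(1/M)$ because $q\log M\to0$. Hence $\Lambda^M\to1$, and letting $u\downarrow0$ completes the proof. ∎

### A.4 Proof of Corollary 1

The lower bound is Theorem 2. For rational $r$, the experiments of Theorem 3 with $M\to\infty$ satisfy Assumptions 1–3, which gives $V_r\le\beta^*_{r_*}$. By (A10),
$$|\beta_r^*(h)-\beta_{r'}^*(h)|\le e^{h^2/2}\|f_r-f_{r'}\|_1^{1/2},$$
so $\beta_r^*(h)$ is continuous in $r\in(0,1]$. An experiment satisfying Assumption 1 with $r'<r$ also satisfies it with $r$. Taking rational $r'\uparrow r$ proves the upper bound for all $r$.

It remains to prove strictness. The integral in (3) increases when mass is added to $\mu$, and it is vaguely continuous on sub-probability measures by dominated convergence. So the supremum is attained. The maximizing rule $\min\{1,\alpha(\mu*f_{r_*})/f_1\}$ has size at most $\alpha$ under $\mathcal N(0,1)$ and is continuous. By the Neyman–Pearson lemma, a rule of size at most $\alpha$ attains power $\Phi(h-t_\alpha)$ only if it equals $1\{t>t_\alpha\}$ almost everywhere. A continuous rule cannot do so. ∎

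### A.5 Proof of Corollary 2

For $\mu=\mathcal N(y,1-r)$, we have $(\mu*f_r)(t)/f_1(t)=e^{yt-y^2/2}$. This exceeds $1/\alpha$ exactly when $t>x_y$. Integrating on each side of $x_y$ gives (4).

For $\alpha=0.05$, $y=2.16$ and $h=2.94$, the two terms in (4) exceed $0.681$ and $0.121$. Their sum exceeds $0.8$. Here $h_0=2.4864\ldots$, so $h^2/h_0^2<1.4$, and Theorem 2 applies.

For general $\alpha$, take $y=\sqrt{2\log(1/\alpha)}$, so that $x_y=y$. Then (4) exceeds $\beta$ at $h=y+\Phi^{-1}(\beta)$. The last claim follows because $y/t_\alpha\to1$ as $\alpha\to0$.

To verify the remark after the corollary, bound the minimum in (3) by its first argument for $t>x$ and by its second for $t\le x$. This gives
$$\beta_1^*(h)\le\Phi(h-x)+\alpha\sup_y e^{yh}\Phi(x-h-y).$$
Take $h=2.92$ and $x=2.467$. The first term is below $0.675$. The function of $y$ is log-concave, and its maximum, attained near $y=2.15$, is below $2.47$. Thus $\beta_1^*(2.92)<0.799$, although $(2.92/h_0)^2>1.379$. By Corollary 1 and continuity in $r$, we have $V_r(2.92)<0.8$ for $r$ close to one. ∎

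### A.6 Proof of Theorem 4

(i) For some value of $(\mathcal F,\mathcal A)$, the conditional power is at least $\beta$. Fix this value. Let $n=|\mathcal A|$, and let $\pi$ be the conditional law of $Z^{\rm obs}$.

Any vector of focal outcomes can arise under $H_0$. So conditional validity bounds the rejection probability at $z$ by $\alpha/\pi(z)$, whatever the outcomes are. The conditional power is therefore at most $n\alpha$, and $n\ge\lceil\beta/\alpha\rceil$.

Exactly $q^nN$ units lie in $S(z)$ for all $z\in\mathcal A$. Hence, for each such $z$,
$$\|w(z)1_{\mathcal F}\|^2=|\mathcal F|/(qN)\le q^{n-1}.$$
Apply the Neyman–Pearson lemma with the null mixture $\theta\sim\mathcal N(0,{\rm Id})$. It gives $\beta\le\Phi(hq^{(n-1)/2}-t_\alpha)$. Thus $h^2/h_0^2\ge q^{1-n}\ge q^{1-\lceil\beta/\alpha\rceil}$.

(ii) For $j\ne l$, the restrictions of $w_j$ and $w_l$ to $S_j\cap S_l$ are orthogonal, and each has squared norm $q$. Under assignments $j$ and $l$, the outcomes on this overlap are therefore normal with identity covariance and means at distance $h\sqrt{2q}$. The events $\{T(l,j)\ge T(j,l)\}$ and $\{T(j,l)\ge T(l,j)\}$ cover the space of these outcomes. The total variation distance between the two normal laws then gives
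$$\mathbb P\{T(l,j)\ge T(j,l)\mid Z^{\rm obs}=j\}+\mathbb P\{T(j,l)\ge T(l,j)\mid Z^{\rm obs}=l\}\ \ge\ 2\Phi\big(-h\sqrt{q/2}\big).$$
This also holds for $j=l$. Averaging over $j$ and $l$ shows that the expected *p*-value is at least $\Phi(-h\sqrt{q/2})$.

On the other hand, the *p*-value is at most $\alpha$ with probability at least $\beta$. Its expectation is therefore at most $1-\beta(1-\alpha)$. Hence $\Phi(h\sqrt{q/2})\ge\beta(1-\alpha)$, which is the claim. ∎
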